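\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,array}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ent}[2]{\mbox{$\mathbf{#1}$:\,$#2$}}

\begin{document}

\title{A short proof of Fowler's theorem on triples of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler proved that a product of three singular moduli is a non-zero rational number only in the obvious cases. His proof builds on four earlier papers about pairs of singular moduli and ends with a twelve-hour machine computation. We give a proof which needs neither. The main tool is the inequality $|j(U)j(V)|<|j(1)j(UV)|$ for non-trivial ideal classes $U,V$. The theorem is reduced to singular moduli of degree $2$ and $4$, where it can be read off from one table.
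\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The values of the modular $j$-function at imaginary quadratic points of the upper half plane are called singular moduli. They are algebraic integers, and $0$ is one of them. The pairs whose product is a non-zero rational number were determined by Bilu, Luca, and Pizarro-Madariaga.

\begin{thm}[\cite{BLP}]\label{thm:2d}
Two singular moduli with product in $\Q^\times$ are either both rational or the two roots of an irreducible quadratic polynomial over $\Q$.
\end{thm}

This makes Andr\'e's finiteness theorem \cite{Andre} explicit for the curves $x_1x_2=\alpha$ with $\alpha\in\Q^\times$. Fowler settled the case of three factors, and so did the same for Pila's theorem \cite{Pila} and the surfaces $x_1x_2x_3=\alpha$. Our purpose is to give a simpler proof of his result.

\begin{thm}[\cite{Fowler}]\label{thm:main}
Let $x_1,x_2,x_3$ be singular moduli with product in $\Q^\times$. Then, after renumbering, either
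\begin{enumerate}
\item all three are rational; or
\item $x_3$ is rational and $x_1,x_2$ are the two roots of an irreducible quadratic polynomial over $\Q$; or
\item they are the three roots of an irreducible cubic polynomial over $\Q$.
\end{enumerate}
\end{thm}

The proof in \cite{Fowler} uses Theorem~\ref{thm:2d}, Riffaut's theorem on $x^my^n$ \cite{Riffaut}, the theorem of Faye and Riffaut on $\Q(xy)$ \cite{FR}, and the classification of coinciding fields $\Q(x)=\Q(y)$ by Allombert, Bilu, and Pizarro-Madariaga \cite{ABP}. Each of these is computer-assisted. The proof arrives at $2888$ triples of discriminants, which are eliminated in PARI in about twelve hours. The later work \cite{Fowler2,BGT} on products of powers also relies on PARI.

We use none of these four results, and Theorem~\ref{thm:2d} is recovered on taking $x_3=1728$. Apart from textbook material, we need only the lists of imaginary quadratic fields of class number $1$, $2$, and $4$. A finite check does remain. It is printed in full as Table~\ref{tab:R}, each entry of which is a signed sum of two or four logarithms.

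As in \cite{BLP,Fowler}, we compare a conjugate of the product having one very large factor with a conjugate having none. The new point is Lemma~\ref{lem:key}, which shows that a quotient $x/x'$ of conjugate singular moduli determines the embeddings at which $x$ is largest. Together with a lower bound of order $|\Delta|^{-3/2}$ for non-zero singular moduli, in place of the bound of order $|\Delta|^{-3}$ from \cite{BLP}, this lets us treat small and large discriminants at once. The last step in the proof of Lemma~\ref{lem:key} is essentially an argument from \cite[\S5.1]{FR}. The word ``denominator'', and the idea of controlling denominators along isogenies, are found in \cite{BGT}.

Section~\ref{sec:background} proves the facts about singular moduli that we use. In Section~\ref{sec:bound} we show that the factors in a counterexample would have degree $1$, $2$, or $4$. These degrees are dealt with in Section~\ref{sec:elim}.

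\section{Background on singular moduli}\label{sec:background}

\subsection{Singular moduli and ideal classes}

For the following standard facts, see \cite[\S\S7, 9, 11]{Cox}. Let $\Delta<0$ be a discriminant, let $K=\Q(\sqrt\Delta)$, and let $\cl(\Delta)$ be the class group, of order $h(\Delta)$. Each class $U$ corresponds to a unique primitive form $(a,b,c)$ of discriminant $\Delta$ with $-a<b\le a<c$ or $0\le b\le a=c$. Put $j(U)=j((b+\sqrt\Delta)/2a)$. These $h(\Delta)$ distinct numbers are the singular moduli of discriminant $\Delta$, and they form one orbit under $G=\gal(\overline\Q/\Q)$.

An automorphism fixing $K$ acts by $j(U)\mapsto j(VU)$ for some $V$, and this gives a surjection $\gal(\overline\Q/K)\to\cl(\Delta)$. Complex conjugation acts by $j(U)\mapsto j(U^{-1})$. So an automorphism not fixing $K$ acts by $j(U)\mapsto j(VU^{-1})$, and is an involution of the ring class field $K(j(1))$. In particular, $j(U)$ is real exactly when $U^2=1$. It is totally real exactly when $\cl(\Delta)$ has exponent at most $2$, and then $\Q(j(U))/\Q$ is Galois with group $\cl(\Delta)$.

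For $\Delta<-4$ and $k\ge1$, the class number formula \cite[Corollary~7.28]{Cox} reads
\begin{equation}\label{eq:cnf}
h(k^2\Delta)=h(\Delta)\,k\prod_{p\mid k}\Bigl(1-\Bigl(\frac{\Delta}{p}\Bigr)\frac1p\Bigr).
\end{equation}
The least values of $|\Delta|$ with $h(\Delta)\ge2,3,6$ are $15,23,71$ respectively. The least with $\cl(\Delta)$ non-cyclic is $84$.

We call $a=a(U)$ the \emph{denominator} of $U$ and of $x=j(U)$. Only $j(1)$ has denominator $1$; it is called \emph{dominant}. We write
\[X(\Delta)=\pi|\Delta|^{1/2},\qquad Y(x)=X(\Delta)/a\ge\pi\sqrt3.\]

\begin{lem}\label{lem:den}
The following hold in $\cl(\Delta)$.
\begin{enumerate}
\item $a(UV^{\pm1})\le a(U)a(V)$.
\item Two classes with denominator $2$ are equal or inverse. The same is true for denominator $3$.
\item If $\Delta\not\equiv1\bmod8$ and some class has denominator $2$, then it has order $2$, $\Delta\equiv8,12\bmod16$, and no class has denominator $4$.
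\item If $\Delta\equiv1\bmod 8$ and $U^4=1$ for all $U$, then $|\Delta|\le64$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $a(U)=a(U^{-1})$ is the least norm of an integral ideal in $U$. In (2), the congruence $b^2\equiv\Delta\bmod 4a$ determines $|b|$. In (3), the form is $(2,0,c)$ or $(2,2,c)$ with $c$ odd, and $8,12$ are not squares modulo $16$. In (4), the prime $2$ splits as $\mathfrak p\bar{\mathfrak p}$. A generator $(u+v\sqrt\Delta)/2$ of $\mathfrak p^4$ has $v\ne0$ and $u^2+|\Delta|v^2=64$.
\end{proof}

\subsection{Bounds on singular moduli}

The $q$-expansion of $j$ gives \cite[Lemma~1]{BMZ}
\begin{equation}\label{eq:2079}
\bigl||x|-e^{Y(x)}\bigr|\le2079.
\end{equation}
In particular, a dominant singular modulus is strictly larger in absolute value than its other conjugates.

\begin{lem}\label{lem:lower}
Let $x\neq0$ be a singular modulus of discriminant $\Delta$ and denominator $a$, and let $Y=Y(x)$.
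\begin{enumerate}
\item If $x$ is not real, then $|x|\ge0.78\sin^3(\pi/a)\,e^Y$.
\item If $a\le6$, then $|x|\ge1.3\,e^{Y/2}$.
\item If $X\ge\max\{14,X(\Delta)\}$, then $|x|\ge(79/X)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=e^{-Y+\pi ib/a}$ and $q_0=e^{-\pi\sqrt3}=1/230.76\ldots$, so that $|q|\le q_0$. We have
\begin{equation}\label{eq:j}
x=\frac{E_4(q)^3}{q\prod_{n\ge1}(1-q^n)^{24}},\qquad E_4(q)=1+240\sum_{n\ge1}\sigma_3(n)q^n .
\end{equation}
Since $E_4(-q_0)=0$,
\[|E_4(q)|\ge240\,|q+q_0|\Bigl(1-\sum_{n\ge2}n\sigma_3(n)q_0^{n-1}\Bigr)\ge220.8\,|q+q_0|.\]
Also $\prod(1+q_0^n)^{24}<1.111$. Hence $|x|\ge0.78\,e^Y\rho^3$, where $\rho=|1+q/q_0|$. Put $s=Y-\pi\sqrt3\geq 0$. As $0.78\cdot14^3/q_0>79^3$, for (3) it suffices to show that $e^{s/3}\rho\ge14/X$.

Suppose that $|b|<a$. Then $q$ makes an angle of at least $\pi/a$ with the negative real axis. So $\rho\ge1$ if $a\le2$, while for $a\ge3$
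\[\rho\ge\sin(\pi/a)\ge2.59/a\ge2.59\pi\sqrt3/X>14/X.\]
This gives (1) and (3). If $a\le6$, then $\rho\ge1/2$, and (2) follows from $e^{Y/2}>15$.

Suppose that $b=a$. Then $x$ is real and $\rho=1-e^{-s}$. Since $x\ne0$ we have $c>a$, so
\[Y^2=4\pi^2(c/a-1/4)\ge3\pi^2+4\pi^2/a.\]
For $a\le6$ this gives $e^{Y/2}>20.2$ and $\rho>0.436$, whence (2). In general it gives $s\ge4\pi^2/(2aY)\ge2\pi^2/X$. The function $e^{s/3}-e^{-2s/3}$ has derivative at least $2^{-1/3}>3/4$, so $e^{s/3}\rho\ge3s/4>14/X$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $x_0$ be dominant of discriminant $\Delta$, where $|\Delta|\ge23$. Put
\[X=X(\Delta),\qquad \mu=(79/X)^3,\qquad \Lambda=|x_0|/\mu>1,\qquad w_k=0.02+0.98/k.\]
If $k\in\{2,3,4,5\}$ and $x$ is any singular modulus with $Y(x)\le X/k$, then $|x|<\mu\Lambda^{w_k}$.
\end{lem}

\begin{proof}
Let $t=X/k\ge Y(x)\ge\pi\sqrt3$, and put
\[\theta=\log(1+2079e^{-t}),\qquad g(X)=0.02X+2.94\log(79/X).\]
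By \eqref{eq:2079}, $\log|x|\le t+\theta$ and $\log|x_0|>X-0.001$. So it suffices to prove that $\theta+0.001<(1-1/k)g(X)$. The function $g$ decreases to its minimum $g(147)>1.1$. If $t\ge8$, then $\theta<0.53$ and we are done. If $7\le t\le8$, then $\theta<1.07$ and $g(X)\ge g(40)>2.8$. If $t\le7$, then $\theta<2.31$, while $(1-1/k)g(7k)>2.4$ for each of the four values of $k$.
\end{proof}

By Lemma~\ref{lem:lower}(3), $\mu$ is a lower bound for all non-zero singular moduli whose discriminant is at most $|\Delta|$ in absolute value. The exponents satisfy
\begin{equation}\label{eq:w}
\max\{w_2+w_3,\ 2w_3+w_4,\ w_2+w_4+w_5\}<1,\qquad 2w_3<w_2+w_5<\tfrac8{11}.
\end{equation}

\begin{lem}\label{lem:key}
If $U,V\in\cl(\Delta)$ are non-trivial, then $|j(U)j(V)|<|j(1)j(UV)|$.
\end{lem}

\begin{proof}
If $h(\Delta)=2$, then $UV=1$ and this is clear. Otherwise $|\Delta|\ge23$, and we use the notation of Lemma~\ref{lem:upper}. Unless $a(U)=a(V)=2$, the left side is less than $\mu^2\Lambda=\mu|j(1)|\le|j(1)j(UV)|$. If $a(U)=a(V)=2$, then the left side is at most $(e^{X/2}+2079)^2<5|j(1)|$. But now $a(UV)\le4$, so $|j(UV)|>5$ by Lemma~\ref{lem:lower}(2).
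\end{proof}

\subsection{Fields generated by singular moduli}

The first lemma is a variant of \cite[\S4]{ABP} and \cite[\S2.3]{Fowler}, and rests on the same classical ideas.

\begin{lem}\label{lem:field}
Let $x,x'$ be singular moduli of discriminants $\Delta,\Delta'$. Suppose that $x'\in\Q(x)$ and that $x'$ is not totally real. Then $\Delta=k^2\Delta_0$ for an integer $k\geq 1$ and a discriminant $\Delta_0$ with $h(\Delta_0)=h(\Delta')$. Moreover:
\begin{enumerate}
\item if $\Q(x')=\Q(x)$ and $\Delta'\ne\Delta$, then $\{\Delta,\Delta'\}=\{\Delta_0,4\Delta_0\}$, and no class of discriminant $4\Delta_0$ has denominator $2$;
\item if $\Q(x')\ne\Q(x)$, then $|\Delta'|<|\Delta|$, and $Y(y)\le X(\Delta)/4$ for every non-dominant conjugate $y$ of $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\Q(\sqrt\Delta)$ and $K'=\Q(\sqrt{\Delta'})$. If $K\ne K'$, then $\gal(\overline\Q/K')$ is generated by its elements not fixing $K$. These act as involutions on $K(x)$, which contains all conjugates of $x'$. So $\cl(\Delta')$ has exponent at most $2$, contrary to assumption. Thus $K=K'$.

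Let $\Delta_0$ be the discriminant of the order in $K$ whose conductor is the greatest common divisor of the conductors of $\Delta$ and $\Delta'$. Then $\Delta=k^2\Delta_0$ and $\Delta'=l^2\Delta_0$ with $k,l$ coprime. At each prime, the local unit group of this order is the larger of the two given ones. By class field theory, its ring class field is therefore $K(x)\cap K(x')=K(x')$. So $h(\Delta_0)=h(\Delta')>1$. By \eqref{eq:cnf}, either $l=1$, or $l=2$ and $\Delta_0\equiv1\bmod8$. In the latter case $4\Delta_0$ has no denominator $2$, by Lemma~\ref{lem:den}(3).

In (1) the same alternative holds for $k$, and the claim follows. In (2) we have $k\ge2$. If $l=1$, then $Y(y)\le X(\Delta)/2k$. If $l=2$, then $k\ge3$ and $Y(y)\le2X(\Delta)/3k$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $x\ne x'$ be conjugate singular moduli, and likewise $y\ne y'$. Suppose that $x/x'=y/y'$. Then, for $\sigma\in G$, $\sigma x$ is dominant if and only if $\sigma y$ is. In particular, $\Q(x)=\Q(y)$. Moreover $x=y$, unless $x,y$ are totally real and have different discriminants.
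\end{lem}

\begin{proof}
We have $(\sigma x,\sigma x')=(j(U),j(UV))$, where $V\ne1$ is independent of $\sigma$ up to inversion. If $U=1$, then $|\sigma(x/x')|=|j(1)/j(V)|$. If $U\ne1$, then $|\sigma(x/x')|$ is strictly smaller, by Lemma~\ref{lem:key}. Thus $\sigma x$ is dominant exactly when $\sigma$ maximises $|\sigma(x/x')|$. The same holds for $y$, which proves the first claim. These $\sigma$ form a coset of the stabiliser of $x$, so $\Q(x)=\Q(y)$. If the discriminants agree, then $\sigma x=\sigma y$ for such $\sigma$, and so $x=y$.

Suppose that the discriminants differ and that $x,y$ are not totally real. By Lemma~\ref{lem:field}(1), we may assume that $x$ and $y$ are dominant of discriminants $4\Delta_0$ and $\Delta_0$. With $X,\mu,\Lambda$ attached to $4\Delta_0$, we have $Y(x')\le X/3$ and $Y(y)=X/2$. Then $|x'y|<\mu^2\Lambda\le|xy'|$, a contradiction.
\end{proof}

\section{A bound on the class numbers}\label{sec:bound}

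Let $x_1,x_2,x_3$ be singular moduli, not necessarily distinct, with $x_1x_2x_3=\alpha\in\Q^\times$. Let $\Delta_i$ be the discriminant of $x_i$. The field $L=\Q(x_1,x_2,x_3)$ is generated by any two of the $x_i$. By a \emph{triple} we now mean a $G$-conjugate $(x_1',x_2',x_3')$ of $(x_1,x_2,x_3)$. Every triple has product $\alpha$.

\begin{lem}\label{lem:small}
Suppose that $\max|\Delta_i|\ge23$, and let $X=\max X(\Delta_i)$. Let $(k_1,k_2,k_3)$ be a permutation of $(3,3,4)$ or $(2,4,5)$. Then no triple has $Y(x_i')\le X/k_i$ for all $i$. In particular, none has denominators $a_i\ge k_i$ for all $i$.
\end{lem}

\begin{proof}
Take $\mu,\Lambda$ for the largest $|\Delta_i|$. A triple in which the corresponding coordinate is dominant gives $|\alpha|\ge\mu^3\Lambda$. A triple as in the statement would give $|\alpha|<\mu^3\Lambda$, by Lemma~\ref{lem:upper} and \eqref{eq:w}.
\end{proof}

\begin{lem}\label{lem:cases}
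After renumbering, one of the following holds:
\begin{enumerate}
\item[(A)] $\Q(x_1)=\Q(x_2)=\Q(x_3)=L$;
\item[(B)] $\Q(x_1)=\Q(x_2)=L$ and $[L:\Q(x_3)]=2$;
\item[(C)] $\Delta_1=\Delta_2=\Delta_3$, and the classes of the $x_i$ form a coset of a subgroup of order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
If (A) fails, we may assume that $\Q(x_3)\ne L$. Let $\tau\in G$ fix $x_3$ and be non-trivial on $L$. Then $\tau$ moves both $x_1$ and $x_2$, and
\begin{equation}\label{eq:tau}
x_1/\tau x_1=\tau x_2/x_2 .
\end{equation}
Fix $\sigma$ with $\sigma x_1$ dominant. By Lemma~\ref{lem:quot}, $\sigma\tau x_2$ is dominant. This determines $\tau x_2$, and hence $\tau|_L$, so $[L:\Q(x_3)]=2$. The lemma also gives $\Q(x_1)=\Q(\tau x_2)$. If this field is $L$, then (B) holds.

Otherwise $x_2\notin\Q(\tau x_2)$, so $x_2$ is not totally real. Then $\tau$ exchanges $x_1$ and $x_2$, by Lemma~\ref{lem:quot} and \eqref{eq:tau}. As neither $x_1$ nor $x_3$ generates $L$, there is likewise an automorphism fixing $x_1$ and exchanging $x_2$ and $x_3$. So $x_i=j(U_i)$ with all $U_i$ in one class group. An automorphism which fixes $j(U_i)$ but moves a conjugate acts by $U\mapsto U_i^2U^{-1}$. Hence $U_1U_2=U_3^2$ and $U_2U_3=U_1^2$. With $V=U_1U_3^{-1}$ this says that $U_2U_3^{-1}=V^{-1}=V^2$. Since $U_1\neq U_2$, we obtain (C).
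\end{proof}

\subsection{The case of equal fields}\label{subsec:A}

Assume (A), and let $h=[L:\Q]$.

Suppose first that the $\Delta_i$ are all equal. Conjugate so that $x_1=j(1)$. Then $x_2=j(U)$ and $x_3=j(V)$ are real, so $U^2=V^2=1$. Translating by $U$ gives $j(U)j(1)j(UV)=\alpha$, whence $U=1$. Similarly $V=1$. So $x_1^3\in\Q$, and all conjugates of $x_1$ have the same absolute value. Thus $h=1$, which is case (1) of Theorem~\ref{thm:main}.

Now suppose that the $\Delta_i$ are not all equal. If $L$ is not totally real, then by Lemma~\ref{lem:field}(1) they take two values $\Delta_0$ and $4\Delta_0$. Let $X=X(4\Delta_0)$. At a non-real embedding of $L$, no $x_i$ is dominant. The coordinates of discriminant $4\Delta_0$ then have $Y\le X/3$, and the others have $Y\le X/4$. This contradicts Lemma~\ref{lem:small}.

So $L$ is totally real, and $h$ is a power of $2$. By Lemma~\ref{lem:den}(2), each of the denominators $1,2,3$ occurs at most once for each $\Delta_i$. Of the $h$ triples, at most six therefore contain a denominator $1$ or $2$, and at most one has denominators $(3,3,3)$. By Lemma~\ref{lem:small} we cannot have $h\ge8$. Hence $h\in\{1,2,4\}$.

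\subsection{The case of a subfield of index two}\label{subsec:B}

Assume (B), and let $m=h(\Delta_3)$. We show that $m\le2$. Suppose that $m\ge3$.

There are $2m$ triples. For $i=1,2$, each conjugate of $x_i$ is the $i$th coordinate of exactly one of them. The triples fall into $m$ \emph{pairs} according to their third coordinate. The $i$th coordinates in a pair are $j(U)$ and $j(US_i)$, for a fixed class $S_i$ of order $2$. Indeed, the partner $j(S_i)$ of $j(1)$ lies in the real field $\Q(j(1))$, and the other pairs are obtained by applying $G$.

Apply Lemma~\ref{lem:quot} to \eqref{eq:tau}, where $\tau$ generates $\gal(L/\Q(x_3))$. It shows that the triple with $x_1'$ dominant and the triple with $x_2'$ dominant form a pair, which we call \emph{principal}. It also shows that $\tau$ exchanges $x_1$ and $x_2$, unless $L$ is totally real and $\Delta_1\ne\Delta_2$. Call a pair \emph{ordinary} if none of its coordinates is dominant. At least $m-2$ pairs are ordinary.

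\subsubsection{The subcase where $x_3$ is not totally real}

Here $\Delta_1=\Delta_2$, and the triples are $(j(U),j(US_1),x_3')$. By Lemma~\ref{lem:key}, applied to $U^{-1}$ and $US_1$, the product $|j(U)j(US_1)|$ is largest on the principal pair. So the third coordinate of this pair is not dominant. It is real, since $x_3\in\Q(x_1)$. Thus $\cl(\Delta_3)$ has an element of order $2$, and $m\geq 4$.

By Lemmas~\ref{lem:field}(2) and~\ref{lem:small}, in each ordinary pair one of $U,US_1$ has denominator $2$. By Lemma~\ref{lem:den}(2) and (3), this forces $m=4$ and $\Delta_1\equiv1\bmod8$. Lemma~\ref{lem:field} now gives $\Delta_1=k^2\Delta_0$ with $k$ odd, $h(\Delta_1)=8$, and $h(\Delta_0)=4$. By \eqref{eq:cnf}, $k=3$ and $\Delta_0\equiv1\bmod3$. Since also $\Delta_0\equiv1\bmod8$, Lemma~\ref{lem:den}(4) leaves only $\Delta_0=-23,-47$. These have class numbers $3$ and $5$, a contradiction.

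\subsubsection{The subcase where $x_3$ is totally real}

Here $m\ge4$, and each of the denominators $2,3$ occurs at most once for $\Delta_3$. Complex conjugation preserves every pair. So for $i=1,2$ and $U\in\cl(\Delta_i)$ we have $U^{-1}\in\{U,US_i\}$, and hence $U^4=1$. As $|\Delta_i|\ge71$, Lemma~\ref{lem:den}(4) gives $\Delta_i\not\equiv1\bmod 8$. Thus Lemma~\ref{lem:den}(3) applies to $\Delta_1$ and $\Delta_2$.

We claim that the two first coordinates of an ordinary pair $\Pi$ cannot have denominators $2$ and $3$. If they did, both classes would have order $2$, so they would be the only classes with denominator $2$, $3$, or $4$. Take a second ordinary pair $\Pi'$. Its first coordinates have denominators at least $5$. By Lemma~\ref{lem:small}, its second coordinates have denominators at most $3$. So $\tau$ does not exchange $x_1$ and $x_2$. Hence $L$ is totally real, and these last denominators are $2$ and $3$. As before, the second coordinates of $\Pi$ then have denominators at least $5$. So each of $\Pi,\Pi'$ contains a triple in which one of the first two denominators is $3$ and the other is at least $5$. In one of these triples the third denominator is at least $3$, contrary to Lemma~\ref{lem:small}. This proves the claim, which by symmetry holds for the second coordinates too.

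It follows that in an ordinary pair the reciprocals of the two $i$th denominators have sum at most $1/2+1/5$, for $i=1,2$. So one triple in the pair has denominators with $1/a_1+1/a_2\le1/2+1/5$. That is,
\begin{equation}\label{eq:light}
\min\{a_1,a_2\}\ge3\quad\text{or}\quad\max\{a_1,a_2\}\ge5 .
\end{equation}
By Lemma~\ref{lem:small}, $a_3\in\{2,3\}$. Thus $m=4$, and there are exactly two ordinary pairs, with $a_3=2$ and $a_3=3$. Let $u$ be the dominant conjugate of $x_3$, and $v$ the conjugate with denominator $3$. The third coordinate $z$ of the principal pair belongs to the remaining non-trivial class. This is the product of the classes with denominators $2$ and $3$, so $z$ has denominator at most $6$.

Take $\mu,\Lambda$ for the larger of $|\Delta_1|,|\Delta_2|$. By \eqref{eq:light} and \eqref{eq:w}, the pairs containing $z$, $u$, and $v$ give
\[|\alpha|\ge\mu^2\Lambda|z|,\qquad|\alpha|\ge\mu^2|u|,\qquad|\alpha|<\mu^2\Lambda^{8/11}|v|.\]
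Hence $|v|^{11}>|z|^8|u|^3$. Now let $X=X(\Delta_3)$. Since $|\Delta_3|\ge84$, we obtain from \eqref{eq:2079} and Lemma~\ref{lem:lower}(2) that
\[|v|\le1.15\,e^{X/3},\qquad|z|\ge1.3\,e^{X/12},\qquad|u|\ge0.99\,e^X.\]
The exponentials cancel, and $1.15^{11}<5<1.3^8\cdot0.99^3$. This is a contradiction.

\subsection{The case of a coset}\label{subsec:C}

Assume (C). Let $\{1,V,V^{-1}\}$ be the subgroup, $X=X(\Delta_1)$, and $z=j(V)$. Then $z$ is not real. Every coset of the subgroup gives a triple, and $\alpha=j(1)|z|^2$. If $h(\Delta_1)=3$, we are in case (3) of Theorem~\ref{thm:main}.

Otherwise $h(\Delta_1)\ge6$, so $X\ge\pi\sqrt{71}>26.4$. Let $a_1\le a_2\le a_3$ be the denominators in a non-trivial coset. By Lemma~\ref{lem:den}(2), they are not all $2$ and not all $3$. So $a_3\ge3$, and Lemma~\ref{lem:small} gives $a_1=2$ and $a_2\le4$. By \eqref{eq:2079},
\[|z|^2\le\frac{\prod_i(e^{X/a_i}+2079)}{e^X-2079}<
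\begin{cases}2e^{X/3}&\text{if }a_2=2,\\ 2e^{X/6}&\text{if }a_2=3,\\ 15&\text{if }a_2=4.\end{cases}\]
On the other hand, $a(V)\le2a_2$ by Lemma~\ref{lem:den}(1). So Lemma~\ref{lem:lower}(1) gives
\[|z|^2\ge0.78^2\sin^6\Bigl(\frac{\pi}{2a_2}\Bigr)\max\{e^{X/2a_2},230\}^2\ge
\begin{cases}0.076\cdot230^{2/3}\,e^{X/3}&\text{if }a_2=2,\\ 0.0095\cdot230\,e^{X/6}&\text{if }a_2=3,\\ 0.0019\cdot230^2&\text{if }a_2=4.\end{cases}\]
In each case the two bounds are incompatible.

\section{Eliminating the remaining cases}\label{sec:elim}

It remains to treat (A) with $h\in\{2,4\}$ and the $\Delta_i$ not all equal, and (B) with $m\in\{1,2\}$.

There are $9$, $18$, and $54$ imaginary quadratic fields of class number $1$, $2$, and $4$ respectively; see \cite[\S12]{Cox}, \cite{Stark}, and \cite{Arno}. By the class number formula, they give $29$ discriminants of class number $2$ and $84$ of class number $4$. These are the discriminants in Table~\ref{tab:R}, together with the following sixteen of class number $4$:
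\begin{align*}
-\Delta={}&171,\ 219,\ 291,\ 292,\ 387,\ 388,\ 603,\ 723,\\
&763,\ 772,\ 1012,\ 1227,\ 1243,\ 1387,\ 1467,\ 1507.
\end{align*}

Let $x$ be a singular modulus of discriminant $\Delta$ and degree $2$ or $4$. The quadratic subfields of $\Q(x)$ are the real quadratic subfields of the genus field, so they can be read off from the factorisation of $\Delta$ (see \cite[\S\S3, 6]{Cox}). Let $\Q(\sqrt d)$ be one of them. Let $N$ be the norm of $x$ to $\Q(\sqrt d)$, and $N'$ its conjugate. Define
\[R(\Delta,d)=\bigl|\log|N/N'|\bigr|=\Bigl|\sum_{U\in\cl(\Delta)}\chi_d(U)\log|j(U)|\Bigr|.\]
Here $\chi_d(U)=(d/p)$ for any prime $p\nmid2\Delta$ represented by the form of $U$.

Table~\ref{tab:R} gives all these numbers for the fourteen values of $d$ that occur in class number $2$. The sixteen discriminants above have none of these subfields. The entries were evaluated by hand from the $q$-expansions. To check them, note that for $|\Delta|\le1555$ formula \eqref{eq:j} gives $\log|x|$ to within $2\cdot10^{-4}$ as
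\[Y(x)+3\log|1+240q+2160q^2+6720q^3|-24\log|(1-q)(1-q^2)|.\]
For example, the forms of discriminant $-128$ are $(1,0,32)$, $(4,4,9)$, and $(3,\pm2,11)$, and
\[R(-128,2)\approx35.5431+8.7813-2\cdot11.8450\approx20.634.\]
The entries of class number $2$ can also be obtained from the class polynomials in \cite[Table~2]{BLP}.

\begin{table}[ht]
\caption{The numbers $R(\Delta,d)$, each preceded by $|\Delta|$ in bold. The error is less than one unit in the last digit shown.}\label{tab:R}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|>{\raggedright\arraybackslash}p{3.5cm}|>{\raggedright\arraybackslash}p{7.4cm}}
$d$&$h(\Delta)=2$&$h(\Delta)=4$\\ \hline
$2$&\ent{24}{7.372}, \ent{32}{12.321}, \ent{64}{20.637}, \ent{88}{14.735}
&\ent{56}{19.9}, \ent{96}{21.0}, \ent{120}{32.6}, \ent{128}{20.634}, \ent{160}{24.7}, \ent{184}{47.1}, \ent{192}{25.3}, \ent{256}{42.7}, \ent{280}{23.6}, \ent{288}{41.9}, \ent{312}{55.4}, \ent{352}{59.0}, \ent{408}{21.2}, \ent{448}{53.2}, \ent{568}{97.4}, \ent{760}{103.8}, \ent{928}{71.8}\\ \hline
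$3$&\ent{36}{9.485}, \ent{48}{14.021}
&\ent{84}{29.5}, \ent{96}{26.9}, \ent{132}{26.7}, \ent{144}{32.8}, \ent{180}{48.5}, \ent{192}{32.7}, \ent{228}{15.5}, \ent{240}{42.9}, \ent{288}{38.0}, \ent{372}{60.6}, \ent{708}{55.7}\\ \hline
$5$&\ent{15}{5.713}, \ent{20}{7.761}, \ent{35}{11.549}, \ent{40}{9.899}, \ent{60}{16.007}, \ent{75}{18.225}, \ent{100}{15.708}, \ent{115}{27.972}, \ent{235}{38.577}
&\ent{55}{4.7}, \ent{80}{17.1}, \ent{120}{13.3}, \ent{155}{20.5}, \ent{160}{38.3}, \ent{180}{23.6}, \ent{195}{30.5}, \ent{220}{41.5}, \ent{240}{34.8}, \ent{275}{21.7}, \ent{280}{28.9}, \ent{315}{41.1}, \ent{340}{19.4}, \ent{355}{54.0}, \ent{400}{62.8}, \ent{435}{36.3}, \ent{475}{56.0}, \ent{520}{42.5}, \ent{555}{60.8}, \ent{595}{75.8}, \ent{715}{69.4}, \ent{760}{34.8}, \ent{795}{74.0}, \ent{955}{88.8}, \ent{1435}{85.6}, \ent{1555}{133.3}\\ \hline
$6$&\ent{72}{13.327}&\ent{96}{20.0}, \ent{168}{40.0}, \ent{192}{40.0}, \ent{288}{53.6}\\ \hline
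$7$&\ent{112}{24.758}&\ent{84}{20.0}, \ent{196}{48.3}, \ent{448}{67.3}, \ent{532}{45.3}\\ \hline
$13$&\ent{52}{11.336}, \ent{91}{24.052}, \ent{403}{59.274}
&\ent{39}{5.2}, \ent{156}{36.4}, \ent{195}{42.5}, \ent{208}{43.8}, \ent{312}{36.9}, \ent{507}{74.1}, \ent{520}{29.2}, \ent{715}{65.0}, \ent{1027}{79.3}\\ \hline
$17$&\ent{51}{15.405}, \ent{187}{36.220}
&\ent{68}{21.7}, \ent{136}{39.9}, \ent{323}{26.2}, \ent{340}{73.3}, \ent{408}{63.4}, \ent{595}{55.6}, \ent{1003}{83.7}, \ent{1411}{76.9}\\ \hline
$21$&\ent{147}{25.395}&\ent{63}{7.2}, \ent{84}{8.8}, \ent{168}{26.4}, \ent{252}{46.9}, \ent{315}{55.0}, \ent{483}{74.8}\\ \hline
$29$&\ent{232}{23.926}&\ent{203}{19.8}, \ent{435}{51.1}, \ent{667}{74.5}, \ent{928}{95.7}\\ \hline
$33$&\ent{99}{23.950}&\ent{132}{38.7}, \ent{363}{62.5}, \ent{627}{52.7}\\ \hline
$37$&\ent{148}{19.110}&\ent{259}{36.9}, \ent{555}{80.6}, \ent{592}{76.4}\\ \hline
$41$&\ent{123}{23.235}&\ent{328}{69.5}, \ent{1435}{118.4}\\ \hline
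$61$&\ent{427}{55.714}&none\\ \hline
$89$&\ent{267}{34.223}&none
\end{tabular}
\end{table}

The genus fields also show that just five biquadratic fields $\Q(\sqrt d,\sqrt{d'})$ arise from more than one of the $84$ discriminants, in agreement with \cite{ABP}:
\begin{equation}\label{eq:five}
\begin{array}{c|l}
(d,d')&|\Delta|\\ \hline
(3,2)&96,\ 192,\ 288\\
(5,2)&120,\ 160,\ 280,\ 760\\
(5,3)&180,\ 240\\
(5,13)&195,\ 520,\ 715\\
(5,17)&340,\ 595
\end{array}
\end{equation}

Call a list of numbers \emph{sum-free} if none of them is a sum of two of them, possibly equal. Three facts are visible in Table~\ref{tab:R}.
\begin{enumerate}
\item[(i)] In each row, the entries of class number $2$ are distinct and sum-free.
\item[(ii)] No entry of class number $2$ equals an entry of class number $4$ in the same row.
\item[(iii)] For the discriminants in any one line of \eqref{eq:five}, the numbers $R(\Delta,d)$ are distinct and sum-free, and the numbers $R(\Delta,d')$ are distinct.
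\end{enumerate}
The closest comparisons are $R(-128,2)$ with $R(-64,2)$, and $2R(-24,2)$ with $R(-88,2)$.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
In case (A), the field $L$ is totally real by Subsection~\ref{subsec:A}. So it is either a quadratic field $\Q(\sqrt d)$ or one of the fields in \eqref{eq:five}. Taking norms to $\Q(\sqrt d)$ in $x_1x_2x_3=\alpha$ gives
\[R(\Delta_1,d)\pm R(\Delta_2,d)\pm R(\Delta_3,d)=0\]
for some choice of signs. This contradicts (i) or (iii).

In case (B) with $m=1$, we have $L=\Q(\sqrt d)$ and $x_1x_2\in\Q^\times$. So $R(\Delta_1,d)=R(\Delta_2,d)$, and $\Delta_1=\Delta_2$ by (i). Lemma~\ref{lem:quot}, applied to \eqref{eq:tau}, then gives $x_1=\tau x_2$. This is case (2) of the theorem.

Finally, consider (B) with $m=2$. If $\Delta_1=\Delta_2$, then again $x_1=\tau x_2$, so $x_1x_2$ is the norm of $x_1$ to $\Q(x_3)=\Q(\sqrt d)$. Hence $R(\Delta_1,d)=R(\Delta_3,d)$, contrary to (ii). If $\Delta_1\ne\Delta_2$, then $L$ is totally real by Lemma~\ref{lem:quot}, and so appears in \eqref{eq:five}. Choose $e\in\{d,d'\}$ with $\sqrt e\notin\Q(x_3)$. The norm of $x_3$ from $L$ to $\Q(\sqrt e)$ is rational. Hence $R(\Delta_1,e)=R(\Delta_2,e)$, contrary to (iii).
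\end{proof}

\end{document}
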